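\documentclass[a4paper,11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\vol}{vol}
\newcommand{\sv}[1]{\|#1\|}
\newcommand{\isv}[1]{\|#1\|_{\Z}}
\newcommand{\stisv}[1]{\|#1\|_{\Z}^{\infty}}
\newcommand{\ifsv}[1]{\mathopen{\big\bracevert}\!#1\!\mathclose{\big\bracevert}}

\title[Integral approximation and tame covers]
      {Integral approximation of simplicial volume\\ of manifolds with tame covers}
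\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that a closed $n$-manifold has stable integral simplicial
  volume zero if it has an open cover of multiplicity at most~$n$ with
  tame intersections. Here, tameness combines amenability with either
  asphericity or a nilpotent action of a loop that unwraps in finite
  coverings. The manifold need not be aspherical and its fundamental
  group need not be residually finite. This contains the vanishing
  theorems for closed graph manifolds, for circle foliations, and for
  aspherical manifolds with small amenable covers. It also applies to
  manifolds of bounded curvature that collapse along loops of infinite
  order. For virtually cyclic fundamental groups, our condition is
  also necessary.
\end{abstract}

\maketitle

\section{Introduction}

A numerical invariant of manifolds can be made asymptotic by
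evaluating it on finite coverings and dividing by the degree. Applied
to the number of singular simplices in an integral fundamental cycle,
this procedure yields the stable integral simplicial
volume~$\stisv M$. It bounds from above both Gromov's simplicial
volume~$\sv M$ and the growth of homology in finite coverings
(Section~\ref{sec:simvol}).

\begin{question}[integral approximation~\cite{ffl}]
  When do the invariants $\sv M$ and~$\stisv M$ of an oriented closed
  connected manifold~$M$ coincide?
\end{question}

Fauser, Friedl, and L\"oh~\cite{ffl} proved that both invariants are
zero for graph manifolds with residually finite fundamental group.
L\"oh, Moraschini, and Sauer~\cite{lms} reached the same conclusion for
smooth aspherical $n$-manifolds with residually finite fundamental
group and an amenable open cover of multiplicity at most~$n$. Neither
theorem contains the other, because graph manifolds need not be
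aspherical. Moreover, asphericity cannot simply be deleted from the
second theorem (Example~\ref{exa:anosov}).

We prove a common generalisation, whose hypotheses are local. Fix an
epimorphism~$\varphi \colon \pi_1(M) \to \Gamma$. A connected space~$Y$
with a map to~$M$ is \emph{$\varphi$-tame} if $\pi_1(Y)$ is amenable
and one of the following holds:
\begin{itemize}
\item $Y$ is aspherical and $\pi_1(Y) \to \Gamma$ is injective;
\item some element of~$\pi_1(Y)$ has infinite order in~$\Gamma$ and
  acts nilpotently on the kernel of~$\pi_1(Y) \to \Gamma$ and on the
  homology of the universal covering of~$Y$.
\end{itemize}
An open cover of~$M$ is \emph{$\varphi$-tame} if the inclusions of its
finite intersections factor compatibly through $\varphi$-tame spaces
(Definition~\ref{def:cover}).

\begin{thm}\label{thm:main}
  Let $M$ be an oriented closed connected topological $n$-manifold and
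  let $\varphi \colon \pi_1(M) \to \Gamma$ be an epimorphism onto a
  residually finite group. If $M$ has a $\varphi$-tame cover of
  multiplicity at most~$n$, then
  \[ \sv M = \stisv M = 0. \]
  More precisely, let $(\Gamma_j)_{j\in\N}$ be a Farber chain
  in~$\Gamma$, for instance a descending chain of finite index normal
  subgroups with trivial intersection. Then the coverings~$M_j$
  associated with~$\varphi^{-1}(\Gamma_j)$ satisfy
  \[ \lim_{j\to\infty} \frac{\isv{M_j}}{[\Gamma:\Gamma_j]} = 0. \]
\end{thm}

The theorem on graph manifolds is stated in~\cite{ffl} for chains with
trivial intersection. Its proof uses that the action on the coset tree
is essentially free, which is the Farber condition; this is the
version that we extend.

\begin{cor}[examples]\label{cor:examples}
  Let $M$ be an oriented closed connected $n$-manifold and let
  $\widehat\pi$ be the profinite completion of~$\pi_1(M)$. Then
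  $\sv M = \stisv M = 0$ holds in each of the following cases:
  \begin{enumerate}
  \item $M$ is a graph manifold in the sense of~\cite{ffl} whose circle
    fibres have infinite order in~$\widehat\pi$.
  \item $M$ is aspherical, $\pi_1(M)$ is residually finite, and $M$ has
    an amenable open cover of multiplicity at most~$n$.
  \item $M$ is a bundle of connected manifolds (the base may be a
    point), or $M$ has a smooth foliation by compact leaves with finite
    holonomy; each fibre or leaf is finitely covered by a nilpotent
    space, and its fundamental group has infinite image
    in~$\widehat\pi$.
  \end{enumerate}
\end{cor}

The first case removes residual finiteness of the whole group from the
theorem of~\cite{ffl}, and the second removes smoothness from the
theorem of~\cite{lms}. The third case applies to all almost
non-negatively curved fibres, since these are finitely covered by
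nilpotent spaces~\cite[Theorem~A]{kpt}.

In dimension~$3$, graph manifolds are the manifolds that collapse with
bounded curvature. The corresponding Riemannian statement holds in all
dimensions, again without asphericity:

\begin{thm}[collapsed manifolds]\label{thm:collapse}
  For every~$n\geq 2$ there is an~$\varepsilon_n>0$ with the following
  property. Let $M$ be an oriented closed connected Riemannian
  $n$-manifold with~$|\sec| \leq 1$. If every point of~$M$ lies on a
  loop of length at most~$\varepsilon_n$ that has infinite order in the
  profinite completion of~$\pi_1(M)$, then $\stisv M = 0$.
\end{thm}

Berger spheres show that short loops alone do not suffice. The next
result shows that nilpotence is the right condition in the first case
where amenability alone fails.

\begin{thm}[virtually cyclic groups]\label{thm:cyclic}
  Let $M$ be an oriented closed connected manifold, let $t$ generate an
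  infinite cyclic subgroup of finite index in~$\pi_1(M)$, and let
  $M_k := \widetilde M/\langle t^k\rangle$. The following are equivalent:
  \begin{enumerate}
  \item $\stisv M = 0$.
  \item For all~$i$, both $\rk_\Z H_i(M_k;\Z)$ and
    $\log|\tors H_i(M_k;\Z)|$ are~$o(k)$ along the sequence~$k = j!$.
  \item For some~$m\geq 1$, the element~$t^m$ acts nilpotently
    on~$H_*(\widetilde M;\Z)$.
  \end{enumerate}
\end{thm}

\begin{example}\label{exa:anosov}
  The mapping torus of the diffeomorphism $(x,y)\mapsto(x^2y,xy)$
  of~$S^3\times S^3$ has fundamental group~$\Z$, and so has an amenable
  cover of multiplicity~$1$. Its monodromy is hyperbolic on~$H_3$. Hence
  its stable integral simplicial volume is positive.
\end{example}

Integral approximation is also known for aspherical manifolds with
residually finite amenable fundamental group~\cite{flps} and for
aspherical $3$-manifolds~\cite{flmq}. Besides~\cite{ffl}, the closest
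results without asphericity are those of Fauser on circle
actions~\cite{fauser} and of Campagnolo and Corro on circle
foliations~\cite{cc}; for closed manifolds, both are contained in
Theorem~\ref{thm:ergodic} below. Cyclic coverings of mapping tori of
surfaces and of tori were studied by Bertolotti and Frigerio~\cite{bf}
and by Bertolotti and Hadziosmanovic~\cite{bh}.

We do not obtain a characterisation of vanishing in general. In
particular, we leave the following question open, even for the
group~$\Z^2$.

\begin{question}
  Let $M$ be an oriented closed connected manifold with residually
  finite amenable fundamental group, all of whose Betti number gradients
  and torsion homology gradients vanish. Is $\stisv M = 0$?
\end{question}

\subsection*{Applications}

As for graph manifolds, the vanishing passes to other gradient
invariants.

\begin{cor}[gradient invariants]
  In the situation of Theorem~\ref{thm:main}, let $k \in \N$ and let $R$
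  be a principal ideal domain. Then
  \[ \lim_{j\to\infty}\frac{\rk_R H_k(M_j;R)}{[\Gamma:\Gamma_j]}
   = \lim_{j\to\infty}\frac{\log|\tors H_k(M_j;\Z)|}{[\Gamma:\Gamma_j]}
   = 0 .\]
  Moreover, $\chi(M)=0$ and the rank gradient of~$\pi_1(M)$ is zero.
\end{cor}
\begin{proof}
  The limits vanish by Theorem~\ref{thm:main} and Theorem~\ref{thm:flps}.
  Multiplicativity of the Euler characteristic then gives~$\chi(M)=0$.
  The rank gradient is bounded above by~$\stisv M$~\cite{loehrg}.
\end{proof}

\subsection*{Strategy of proof}

Following~\cite{ffl,flps}, we replace towers of coverings by probability
measure preserving actions. We prove the following statement, in which
$\Gamma$ is not required to be residually finite.

\begin{thm}\label{thm:ergodic}
  Let $M$ be an oriented closed connected $n$-manifold, let
  $\varphi\colon\pi_1(M)\to\Gamma$ be an epimorphism, and let $M$ have a
  $\varphi$-tame cover of multiplicity at most~$n$. Then
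  $\ifsv M^\alpha = 0$ for every essentially free standard
  $\Gamma$-space~$\alpha$.
\end{thm}

The idea of glueing small cycles by means of a uniform boundary
condition is taken from~\cite{fauserloeh,ffl}, where the pieces are
tori. Our main task is to prove such a condition for all tame spaces
(Proposition~\ref{prop:ubc}). The F\o lner method of~\cite{flps,fauserloeh}
cuts a chain into finite pieces with small boundary and refills these
pieces in a contractible space. Without contractibility the second step
is not available: integral fillings are not linearly bounded, even in
simply connected spaces~\cite[Section~9]{fauserloeh}.

Instead, we arrange equal pieces along arithmetic progressions and move
the pieces of each progression on top of each other. The resulting large
multiplicity clears the denominators of an efficient rational filling.
The cost of moving must not depend on the step of the progression. We
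get this uniformity by applying the theory of nilpotent spaces to an
infinite product.

\subsection*{Organisation of this article}

Section~\ref{sec:tame} introduces tame covers and constructs examples.
Section~\ref{sec:simvol} collects what we need about simplicial volumes.
All theorems stated above are proved in Section~\ref{sec:proofs}.

\section{Tame covers}\label{sec:tame}

In this section, $M$ is a closed connected manifold of
dimension~$n\geq1$ and $\varphi\colon\pi_1(M)\to\Gamma$ is an
epimorphism. We write ``tame'' for ``$\varphi$-tame''.

\subsection{Tame spaces}

A \emph{space over~$M$} is a manifold~$Y$, possibly non-compact or
disconnected, with a continuous map to~$M$. If $Y$ is connected, we
obtain a homomorphism~$\psi\colon\pi_1(Y)\to\Gamma$, well defined up to
conjugation.

An automorphism~$g$ of an abelian group acts \emph{nilpotently} if some
power of~$g-1$ is zero. An element~$g$ of a group~$G$ acts
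\emph{nilpotently} on a normal subgroup~$N$ if there are normal subgroups
$N=N_0\supset\dots\supset N_r=1$ of~$G$ with $[g,N_i]\subset N_{i+1}$ for
all~$i<r$.

\begin{defi}[tame space]\label{def:tame}
  A connected space~$Y$ over~$M$ is \emph{tame} if $\pi_1(Y)$ is amenable
  and one of the following conditions holds:
  \begin{itemize}
  \item[(A)] $Y$ is aspherical and $\psi$ is injective.
  \item[(N)] There is a~$g\in\pi_1(Y)$ such that $\psi(g)$ has infinite
    order, $g$ acts nilpotently on~$\ker\psi$, and $g$ acts nilpotently
    on each~$H_k(\widetilde Y;\Z)$.
  \end{itemize}
  A space over~$M$ is \emph{tame} if all its components are.
\end{defi}

We use a classical fact on nilpotent spaces~\cite[Section~II.2]{hmr}: a
connected CW-complex with nilpotent fundamental group is nilpotent if and
only if this group acts nilpotently on each homology group of the
universal covering. Applied to mapping tori, it gives:
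\begin{itemize}
\item[($*$)] A self-homeomorphism of a simply connected space acts
  nilpotently on each homotopy group if and only if it acts nilpotently
  on each integral homology group.
\end{itemize}
No CW-structure is needed in~($*$), since one can pass to the realisation
of the singular set.

\begin{example}[virtually nilpotent spaces]\label{exa:nilpotent}
  Let $Y$ be a connected space over~$M$ that is finitely covered by a
  nilpotent space. Suppose that $\pi_1(Y)$ is finitely generated and
  that $\psi$ has infinite image. Then $Y$ is tame.

  Indeed, there is a nilpotent normal subgroup~$\Lambda$ of finite index
  in~$\pi_1(Y)$ that acts nilpotently on each~$H_k(\widetilde Y;\Z)$. The
  group~$\psi(\Lambda)$ is infinite, finitely generated, and nilpotent. So
  there is a~$g\in\Lambda$ for which $\psi(g)$ has infinite order. The
  series consisting of~$\ker\psi$ and its intersections with the terms
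  of the lower central series of~$\Lambda$ shows that $g$ acts
  nilpotently on~$\ker\psi$.
\end{example}

\subsection{Covers}

The \emph{multiplicity} of a cover is the largest number of its members
that have a point in common. For a simplex~$\sigma$ of the nerve of a
cover~$(U_i)_{i\in I}$, we write~$U_\sigma := \bigcap_{i\in\sigma}U_i$.

\begin{defi}[tame cover]\label{def:cover}
  A finite open cover~$(U_i)_{i\in I}$ of~$M$ is \emph{tame} if there are
  \begin{itemize}
  \item tame spaces~$Y_\sigma$ over~$M$, indexed by the simplices of the
    nerve,
  \item maps $Y_\sigma\to Y_\tau$ over~$M$ for~$\tau\subset\sigma$,
    compatible with composition, and
  \item maps $U_\sigma\to Y_\sigma$ over~$M$ that commute with these maps
    and with the inclusions~$U_\sigma\subset U_\tau$.
  \end{itemize}
\end{defi}

\begin{example}[aspherical manifolds]\label{exa:aspherical}
  Let $M$ be aspherical and let $\varphi$ be the identity. Let
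  $(U_i)_{i\in I}$ be a finite amenable open cover, which means that the
  fundamental group of each component of each~$U_i$ has amenable image
  in~$\pi_1(M)$. For a component~$U$ of~$U_\sigma$, let $M_U$ be the
  covering of~$M$ associated with the image of~$\pi_1(U)$, together with
  the canonical lift~$U\to M_U$. This space satisfies~(A). For
  $U\subset U'$ there is a unique covering map~$M_U\to M_{U'}$ that is
  compatible with the lifts. Thus the spaces $Y_\sigma:=\coprod_U M_U$
  show that the cover is tame.
\end{example}

In the remaining examples, the spaces~$Y_\sigma$ are open subsets
of~$M$.

\begin{lem}[covers by small sets]\label{lem:small}
  Let $d$ be a pseudometric on~$M$ and let $r_0\geq\dots\geq r_n>0$.
  Suppose that, for each~$j<n$, every non-empty set of diameter at
  most~$3r_{j+1}$ lies in a tame open set of diameter at most~$r_j$. Then
  every finite open cover of multiplicity at most~$n$ by sets of diameter
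  at most~$r_n$ is tame.
\end{lem}
\begin{proof}
  The nerve has dimension less than~$n$. By descending induction
  on~$j=\dim\sigma$, we choose a tame open set~$Y_\sigma$ of diameter at
  most~$r_j$ that contains $U_\sigma$ and all~$Y_{\sigma'}$
  with~$\sigma'\supsetneq\sigma$. This is possible because each
  such~$Y_{\sigma'}$ meets~$U_\sigma$, so that the union of these sets has
  diameter at most~$r_n+2r_{j+1}\leq 3r_{j+1}$. All structure maps are
  inclusions.
\end{proof}

\begin{prop}[tame fibres]\label{prop:fibres}
  Let $f\colon M\to B$ be a continuous surjection onto a compact metric
  space of covering dimension less than~$n$. If every fibre of~$f$ has a
  basis of tame open neighbourhoods, then $M$ has a tame cover of
  multiplicity at most~$n$.
\end{prop}
\begin{proof}
  Pull the metric of~$B$ back to a pseudometric on~$M$, and let~$r>0$.
  Every fibre has a tame open neighbourhood of diameter at most~$r$. As
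  $M$ is compact, this neighbourhood contains the preimage of an open
  neighbourhood of the corresponding point of~$B$. Taking Lebesgue
  numbers, we successively obtain $r_0,\dots,r_n$ as in
  Lemma~\ref{lem:small}. Now apply that lemma to the preimage of a
  sufficiently fine open cover of~$B$ of multiplicity at most~$n$.
\end{proof}

\subsection{Graph manifolds, bundles, and foliations}

\begin{example}[graph manifolds]\label{exa:graph}
  A closed graph manifold~$M$ in the sense of~\cite{ffl} is glued from
  compact pieces along $\pi_1$-injective boundary tori. Each piece is the
  union of a smooth circle bundle and of finitely many disjoint compact
  $n$-dimensional submanifolds~$N_j$ in its interior. The~$N_j$ are
  homotopy equivalent to tori of dimension at most~$n-2$; the $N_j$ and
  the circle fibres are $\pi_1$-injective.

  Assume that all circle fibres have infinite order in~$\Gamma$. If
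  $\varphi$ is the identity, this holds by Bass--Serre theory. Let
  $f\colon M\to B$ collapse each~$N_j$, each glueing torus, and each
  remaining circle fibre to a point. Then $B$ arises from the bases of
  the circle bundles by collapsing finitely many disjoint unions of
  boundary components. So $B$ is compact, metrisable, and of
  dimension~$n-1$. Collars and local trivialisations give each fibre
  of~$f$ a basis of open neighbourhoods that are homotopy equivalent to
  tori and contain a circle fibre. They are tame by
  Example~\ref{exa:nilpotent}, and Proposition~\ref{prop:fibres} applies.
\end{example}

\begin{example}[bundles and foliations]\label{exa:bundle}
  Let $M$ be a bundle of connected manifolds, or let $M$ have a smooth
  foliation by compact leaves with finite holonomy. Assume that each
  fibre or leaf is finitely covered by a nilpotent space and that its
  fundamental group has infinite image in~$\Gamma$. The base or leaf space
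  is a compact manifold or orbifold~\cite[Theorem~2.15]{moerdijk} of
  dimension less than~$n$. Product neighbourhoods of the fibres and
  tubular neighbourhoods of the leaves are tame by
  Example~\ref{exa:nilpotent}. So Proposition~\ref{prop:fibres} applies
  again.
\end{example}

\subsection{Collapsed manifolds}

We need two results from Riemannian geometry.
\begin{itemize}
\item \emph{Local structure}~\cite{gmr}\cite[Section~1 and
  Appendix~1]{cfg}. For all $n$ and~$r>0$ there is an~$r'>0$ such that, in
  every closed Riemannian $n$-manifold with~$|\sec|\leq1$, each ball of
  radius~$r'$ lies in an open set of diameter at most~$r$ that is homotopy
  equivalent to an infranilmanifold (possibly a point).
\item \emph{Urysohn width}~\cite[Theorem~0.1]{guth}. There is
  a~$\delta_n>0$ with the following property. If all balls of some
  radius~$R$ in a closed Riemannian $n$-manifold have volume at
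  most~$\delta_nR^n$, then the manifold maps to an $(n-1)$-dimensional
  simplicial complex with fibres of diameter less than~$2R$.
\end{itemize}

\begin{prop}\label{prop:collapse}
  For every~$n\geq2$ there is an~$\varepsilon_n>0$ such that the following
  holds. If $M$ has a Riemannian metric with~$|\sec|\leq1$ for which every
  point lies on a loop of length at most~$\varepsilon_n$ of infinite order
  in~$\Gamma$, then $M$ has a tame cover of multiplicity at most~$n$.
\end{prop}
\begin{proof}
  By the local structure theorem, there are $1=r_0\geq\dots\geq r_n>0$,
  depending only on~$n$, such that each closed ball of radius~$3r_{j+1}$
  lies in an open set of diameter at most~$r_j$ that is homotopy
  equivalent to an infranilmanifold. If $\varepsilon_n\leq r_n$, this open
  set contains the given loop through the centre of the ball. It is then
  tame by Example~\ref{exa:nilpotent}.

  Let $R:=r_n/2$, let $p\in M$, and let $\widetilde p\in\widetilde M$ be a
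  lift. Some deck transformation of infinite order moves~$\widetilde p$ by
  at most~$\varepsilon_n$. Applying its powers, we see that every point
  of~$B_R(p)$ has at least~$R/\varepsilon_n$ preimages
  in~$B_{2R}(\widetilde p)$. Volume comparison gives
  \[ \vol B_R(p)\leq \frac{\varepsilon_n}{R}\cdot v_n(2R), \]
  where $v_n(2R)$ is the volume of a ball of radius~$2R$ in hyperbolic
  $n$-space. We choose~$\varepsilon_n$ so small that the right-hand side
  is at most~$\delta_nR^n$. Then $M$ maps to an $(n-1)$-complex with
  fibres of diameter less than~$r_n$. Pulling back a sufficiently fine
  cover of the image, we obtain an open cover of~$M$ of multiplicity at
  most~$n$ by sets of diameter at most~$r_n$. It is tame by
  Lemma~\ref{lem:small}.
\end{proof}

\section{Simplicial volumes}\label{sec:simvol}

We write $|\cdot|_1$ for the $\ell^1$-norm of singular chains. For chains
$c$ and~$c'$ in any chain complex, $c\sim c'$ means that $c-c'$ is a
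boundary. In particular, $c\sim c'$ implies~$\partial c=\partial c'$.

\subsection{Simplicial volume}

Let $M$ be an oriented closed connected $n$-manifold. The
\emph{simplicial volume}~$\sv M$ and the \emph{integral simplicial
volume}~$\isv M$ are the infima of the norms of the real and of the
integral fundamental cycles, respectively. The \emph{stable integral
simplicial volume}~$\stisv M$ is the infimum of~$\isv{M'}/d$ over all
connected coverings~$M'\to M$ of finite degree~$d$. We have
$\sv M\leq\stisv M$, and the ratio~$\isv{M'}/d$ does not increase when we
pass to a further covering.

\begin{prop}[efficient fillings]\label{prop:real}
  Let $Z$ be a connected manifold with amenable fundamental group and
  let~$k\geq1$. There is a~$K_0>0$ such that for all~$c\in C_k(Z;\Z)$
  and~$\delta>0$ there is a~$\beta\in C_{k+1}(Z;\Q)$ with
  \[ |c-\partial\beta|_1\leq K_0\cdot|\partial c|_1+\delta. \]
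  If $Z$ is contractible, there is a~$\beta\in C_{k+1}(Z;\Z)$ with
  $|c-\partial\beta|_1\leq|\partial c|_1$.
\end{prop}
\begin{proof}
  The bounded cohomology of~$Z$ is zero in positive
  degrees~\cite{vbc,ivanov}. By a theorem of Matsumoto and
  Morita~\cite[Theorem~2.8]{mm}, there is a~$K_0$ such that each real
  $(k-1)$-boundary~$z$ has a real filling of norm at most~$K_0|z|_1$. Let
  $w$ be such a filling of~$\partial c$. By duality, the class of the
  cycle~$c-w$ has $\ell^1$-semi-norm zero. So there is a real~$\beta$ with
  $|c-w-\partial\beta|_1<\delta$, and we can perturb its coefficients to
  rational numbers. In the contractible case, one takes the cone
  over~$\partial c$~\cite[Lemma~4.1]{fauserloeh}.
\end{proof}

\subsection{Parametrised chains}

Let $\varphi\colon\pi_1(M)\to\Gamma$ be an epimorphism. A \emph{standard
$\Gamma$-space}~$\alpha$ is a measure preserving action of~$\Gamma$ on a
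standard Borel probability space~$(X,\mu)$. We view $L^\infty(X;\Z)$ as a
right $\Z\Gamma$-module via $(f\cdot\gamma)(x):=f(\gamma x)$.

\begin{defi}[parametrised chains]
  For a space~$Y$ over~$M$, let $\overline Y\to Y$ be the pull-back of the
  $\Gamma$-covering of~$M$ determined by~$\varphi$. We set
  \[ C_*(Y;\alpha):=L^\infty(X;\Z)\otimes_{\Z\Gamma}C_*(\overline Y;\Z). \]
  The norm of~$\sum_\sigma f_\sigma\otimes\sigma$ is
  $\sum_\sigma\int_X|f_\sigma|\,d\mu$, provided that the
  simplices~$\sigma$ lie in different orbits. Constant functions give a
  natural chain map $C_*(Y;\Z)\to C_*(Y;\alpha)$. The
  \emph{$\alpha$-parametrised simplicial volume}~$\ifsv M^\alpha$ is the
  infimum of the norms of the cycles in~$C_n(M;\alpha)$ that represent the
  image of the fundamental class.
\end{defi}

This agrees with the usual definition~\cite{flps} for the action
of~$\pi_1(M)$ through~$\varphi$. Maps over~$M$ induce chain maps that do
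not increase the norm, and $C_*(Y;\alpha)$ is the direct sum over the
components of~$Y$.

Let $Y$ be connected, let $A:=\psi(\pi_1(Y))$, and let
$\widehat Y:=\widetilde Y/\ker\psi$. Then $\widehat Y$ is a component
of~$\overline Y$ with stabiliser~$A$. Hence, isometrically,
\[ C_*(Y;\alpha)=L^\infty(X;\Z)\otimes_{\Z A}C_*(\widehat Y;\Z). \]
For Borel sets~$B\subset X$, $a\in A$, and $c\in C_k(\widehat Y;\Z)$, we
have
\begin{equation}\label{eq:tensor}
  \chi_{a^{-1}B}\otimes c=\chi_B\otimes ac
  \qquad\text{and}\qquad
  |\chi_B\otimes c|_1\leq\mu(B)\cdot|c|_1 .
\end{equation}

\subsection{Towers of coverings}

A descending chain of finite index subgroups of a group defines a
standard space, the inverse limit of the coset spaces. The chain is a
\emph{Farber chain} if this action is essentially free.

\begin{thm}[{\cite[Theorems~1.6 and~2.6]{flps}}]\label{thm:flps}
  Let $\alpha$ be the action associated with an arbitrary descending
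  chain of finite index subgroups of~$\pi_1(M)$. Let $M_j$ be the
  corresponding coverings and let $d_j$ be their degrees. Then
  $\ifsv M^\alpha=\lim_{j}\isv{M_j}/d_j$. Moreover, for all~$k$ and all
  principal ideal domains~$R$,
  \begin{align*}
    \limsup_{j\to\infty}\frac{\rk_RH_k(M_j;R)}{d_j}
    &\leq\ifsv M^\alpha,\\
    \limsup_{j\to\infty}\frac{\log|\tors H_k(M_j;\Z)|}{d_j}
    &\leq 2^{n+1}\log(n+1)\cdot\ifsv M^\alpha.
  \end{align*}
\end{thm}

\section{Simplicial volumes of manifolds with tame covers}\label{sec:proofs}

We begin with ordinary chains on a covering of a tame space. We then
pass to parametrised chains, and finally glue.

\subsection{Nilpotent actions}

In this subsection, $Y$ is a connected tame space that satisfies~(N),
with $g$ as in Definition~\ref{def:tame}. We also write~$g$ for the
induced deck transformation of~$\widehat Y$.

\begin{lem}[infinite products]\label{lem:product}
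  Let $(b_\iota)_{\iota\in J}$ be any family of integers. Then the
  self-map $S:=\prod_{\iota\in J}g^{b_\iota}$ of~$\widehat Y^J$ acts
  nilpotently on each~$H_k(\widehat Y^J;\Z)$.
\end{lem}
\begin{proof}
  Choose a series $\ker\psi=N_0\supset\dots\supset N_r=1$ as in the
  definition of a nilpotent action. Then $S$ acts on each of the spaces
  $P_i:=(\widetilde Y/N_i)^J$. We prove the claim for~$P_i$ by descending
  induction on~$i$.

  By~($*$), some power~$(g-1)^\rho$ annihilates~$\pi_k(\widetilde Y)$. As
  $g-1$ divides $g^b-1$ in~$\Z[g^{\pm1}]$, so does $(g^b-1)^\rho$ for
  every~$b\in\Z$. Hence $(S-1)^\rho$ annihilates
  $\pi_k(P_r)=\pi_k(\widetilde Y)^J$. The space~$P_r$ is simply connected,
  so ($*$) gives the claim for~$P_r$.

  The discrete group~$G:=(N_{i-1}/N_i)^J$ acts freely on the set of
  singular simplices of~$P_i$, and the orbits are the singular simplices
  of~$P_{i-1}$. This action commutes with~$S$
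  because~$[g,N_{i-1}]\subset N_i$. Thus $S$ acts on the spectral sequence
  \[ H_p\bigl(G;H_q(P_i;\Z)\bigr)\Longrightarrow H_{p+q}(P_{i-1};\Z), \]
  and on the left it acts through the coefficients. Therefore, the claim
  for~$P_i$ implies the claim for~$P_{i-1}$.
\end{proof}

\begin{lem}[uniform nilpotence]\label{lem:uniform}
  For each~$k\geq1$ there are $\rho\geq1$ and~$C>0$ with the following
  property. For all~$b\in\Z$ and all~$c\in C_k(\widehat Y;\Z)$ there is
  a~$c'\in C_k(\widehat Y;\Z)$ with
  \[ (g^b-1)^\rho c\sim c' \qquad\text{and}\qquad
     |c'|_1\leq C\cdot|\partial c|_1 .\]
\end{lem}
\begin{proof}
  We write~$T_b:=g^b-1$. This is a chain map of norm at most~$2$.

  \emph{Step~1: Cycles of bounded size.} We claim that for all
  $j,\ell\in\N$ there are $\rho'$ and~$C'$ such that $T_b^{\rho'}z$ has an
  integral filling of norm at most~$C'$, for every~$b\in\Z$ and every
  integral $j$-cycle~$z$ with~$|z|_1\leq\ell$.

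  Glueing the simplices of~$z$ along cancelling pairs of faces, we write
  $z=f_*\zeta$, where $\zeta$ is a cycle on a finite
  $\Delta$-complex~$K$ and $f\colon K\to\widehat Y$ is continuous. Only
  finitely many pairs~$(K,\zeta)$ are needed, so we may fix one of them.
  Let $J$ be the set of all pairs~$(f,b)$ with $f\colon K\to\widehat Y$
  continuous and~$b\in\Z$. Let $F\colon K\to\widehat Y^J$ have the
  coordinate~$f$ at~$(f,b)$, and let $S$ act by~$g^b$ on this coordinate.
  By Lemma~\ref{lem:product}, there are $\rho'$ and a singular
  chain~$\beta$ in~$\widehat Y^J$ with
  \[ (S-1)^{\rho'}F_*\zeta=\partial\beta. \]
  The projection of~$\beta$ to the coordinate~$(f,b)$ is a filling
  of~$T_b^{\rho'}f_*\zeta$ of norm at most~$|\beta|_1$. This proves the
  claim.

  \emph{Step~2: Chain homotopies.} We show by induction on~$j$ that there
  are $\rho$, $C$, and homomorphisms
  $h_b\colon C_i(\widehat Y;\Z)\to C_{i+1}(\widehat Y;\Z)$ of norm at
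  most~$C$, for all $i\leq j$ and~$b\in\Z$, such that
  \[ \partial h_b+h_b\partial=T_b^\rho
     \quad\text{in degrees at most~$j$}. \]
  For~$j=-1$ there is nothing to prove. Assume the statement for~$j-1$.
  For each singular $j$-simplex~$\sigma$, the chain
  $z:=T_b^\rho\sigma-h_b\partial\sigma$ is a cycle of norm at
  most~$2^\rho+(j+1)C$. Take $\rho'$ and~$C'$ from Step~1 for this bound.
  Let $h_b'(\sigma)$ be a filling of~$T_b^{\rho'}z$ of norm at most~$C'$,
  and let $h_b':=T_b^{\rho'}h_b$ in lower degrees. Then
  $\partial h_b'+h_b'\partial=T_b^{\rho+\rho'}$ in degrees at most~$j$,
  and the norms are bounded independently of~$b$.

  \emph{Step~3: Conclusion.} Take $\rho$, $C$, and~$h_b$ from Step~2
  with~$j=k-1$. Then $T_b^\rho c-h_b\partial c$ is a cycle. By
  Lemma~\ref{lem:product} for a single factor, some
  power~$(g-1)^{\rho'}$ with~$\rho'\geq1$
  annihilates~$H_k(\widehat Y;\Z)$, and hence so does
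  every~$T_b^{\rho'}$. Therefore,
  $T_b^{\rho+\rho'}c\sim T_b^{\rho'}h_b\partial c$, and the right-hand
  side has norm at most~$2^{\rho'}C\cdot|\partial c|_1$.
\end{proof}

\begin{lem}[arithmetic progressions]\label{lem:progression}
  For each~$k\geq1$ there is a~$K>0$ such that for every
  $c\in C_k(\widehat Y;\Z)$ there is an~$L\geq1$ with the following
  property. For every~$b\in\Z$ there is a~$c'\in C_k(\widehat Y;\Z)$ with
  \[ \sum_{l=0}^{L-1}g^{lb}c\sim c'
     \qquad\text{and}\qquad
     |c'|_1\leq L\cdot\Bigl(K\cdot|\partial c|_1+\frac34\cdot|c|_1\Bigr). \]
\end{lem}
\begin{proof}
  Take $\rho$ and~$C$ from Lemma~\ref{lem:uniform}. We equip
  $\Z[s^{\pm1}]$ with the $\ell^1$-norm and write~$I:=(s-1)$. For
  $i\geq1$, every element of~$I^i$ is congruent modulo~$I^{i+1}$ to
  $a(s-1)^i$ for some~$a\in\Z$. It is therefore also congruent to
  $(s^a-1)(s-1)^{i-1}$, which has norm at most~$2^i$. By induction, every
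  element of~$I$ is congruent modulo~$I^\rho$ to an element of norm at
  most~$2^\rho$.

  Let $m:=2^{\rho+2}$. Then we can write
  \[ \sum_{l=0}^{m-1}s^l-m=p_1+u_1\cdot(s-1)^\rho,
     \qquad
     m\cdot(s-1)=p_2+u_2\cdot(s-1)^\rho \]
  with $|p_1|_1,|p_2|_1\leq m/4$. For $D\geq1$ and $L:=mD$, we obtain
  \begin{align*}
    \sum_{l=0}^{L-1}s^l
    &=L+\sum_{j=0}^{D-1}\Bigl(s^{mj}\Bigl(\sum_{l=0}^{m-1}s^l-m\Bigr)
       +m\,(s^{mj}-1)\Bigr)\\
    &=L+\sum_{j=0}^{D-1}\bigl(s^{mj}p_1(s)+p_2(s^{mj})\bigr)\\
    &\qquad+\sum_{j=0}^{D-1}\bigl(s^{mj}u_1(s)(s-1)^\rho
       +u_2(s^{mj})(s^{mj}-1)^\rho\bigr).
  \end{align*}
  We substitute~$s=g^b$, apply this identity to~$c$, and estimate the
  three terms. We may assume that~$c\neq0$.
  \begin{itemize}
  \item The group~$\pi_1(\widehat Y)=\ker\psi$ is amenable. So
    Proposition~\ref{prop:real} gives a rational chain~$\beta$ with
    $|c-\partial\beta|_1\leq K_0|\partial c|_1+|c|_1/4$. We choose~$D$ such
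    that $D\beta$ is integral; this choice does not depend on~$b$. Then
    $Lc\sim Lc-\partial(L\beta)$ in the integral chain complex, and the
    latter chain has norm at most $L(K_0|\partial c|_1+|c|_1/4)$.
  \item The second term has norm at most~$L\cdot|c|_1/2$.
  \item By Lemma~\ref{lem:uniform}, the third term differs by a boundary
    from a chain of norm at most
    $D(|u_1|_1+|u_2|_1)\,C\cdot|\partial c|_1$.
  \end{itemize}
  Hence $K:=K_0+(|u_1|_1+|u_2|_1)\,C$ has the required property.
\end{proof}

\subsection{Tame pieces}

From now on, $\alpha=\Gamma\curvearrowright(X,\mu)$ is an essentially
free standard $\Gamma$-space. After discarding a null set, we assume that
the action is free. The next lemma is a version of the F\o lner cutting
argument of~\cite{flps,fauserloeh}.

\begin{lem}[cutting]\label{lem:cut}
  Let $Y$ be a connected tame space, let $k\geq1$, let
  $c\in C_k(Y;\alpha)$, and let~$\delta>0$. Then there are finitely many
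  Borel sets~$B_i\subset X$ and chains~$c_i\in C_k(\widehat Y;\Z)$ with
  $c=\sum_i\chi_{B_i}\otimes c_i$ and
  \[ \sum_i\mu(B_i)\cdot|c_i|_1=|c|_1,
     \qquad
     \sum_i\mu(B_i)\cdot|\partial c_i|_1\leq|\partial c|_1+\delta. \]
\end{lem}
\begin{proof}
  Write $c=\sum_\sigma f_\sigma\otimes\sigma$, where the finitely many
  simplices~$\sigma$ of~$\widehat Y$ lie in different $A$-orbits. Choose
  representatives~$\tau$ for the orbits of their faces. There is a finite
  set~$S\subset A$ such that every face~$\partial_l\sigma$ has the
  form~$s\tau$ with~$s\in S$. Then
  $\partial c=\sum_\tau h_\tau\otimes\tau$, where
  \[ h_\tau(y)=\sum_{(\sigma,l,s)\colon\partial_l\sigma=s\tau}
     (-1)^lf_\sigma(sy). \]

  Since $A$ is amenable, its orbit relation on~$X$ is, up to a null set,
  an increasing union of Borel equivalence relations with finite
  classes~\cite{ow}. For such a relation~$E$, call $y\in X$ \emph{good} if
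  $(sy,y)\in E$ for all~$s\in S$. We can choose~$E$ so that the measure of
  the set of points that are not good is as small as we like. Let $B$ be a
  Borel transversal of~$E$, and for~$x\in B$ let
  \[ F_x:=\bigl\{a\in A\bigm|(a^{-1}x,x)\in E\bigr\}. \]
  After breaking the classes in a set of small measure into singletons,
  we may assume that only finitely many sets~$F_x$ occur. Put
  \[ c_x:=\sum_\sigma\sum_{a\in F_x}f_\sigma(a^{-1}x)\cdot a\sigma
     \in C_k(\widehat Y;\Z). \]
  Partition~$B$ into finitely many Borel sets~$B_i$ on which $F_x$
  and~$c_x$ have constant values $F_i$ and~$c_i$. The sets~$a^{-1}B_i$
  with~$a\in F_i$ partition~$X$. So \eqref{eq:tensor} gives
  $c=\sum_i\chi_{B_i}\otimes c_i$, and
  $\sum_i\mu(B_i)|c_i|_1=|c|_1$.

  For $a\in A$ and $y:=a^{-1}x$, the coefficient of~$a\tau$
  in~$\partial c_x$ is
  \[ e_\tau(y,x):=\sum_{(\sigma,l,s)\colon\partial_l\sigma=s\tau}
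     (-1)^lf_\sigma(sy)\cdot\chi_E(sy,x). \]
  As the action is free and measure preserving,
  \[ \int_B|\partial c_x|_1\,d\mu(x)
     =\int_X\sum_{x\in B\cap Ay}\sum_\tau|e_\tau(y,x)|\,d\mu(y). \]
  If $y$ is good, only the point~$x\in B$ in the class of~$y$ contributes,
  and the integrand on the right is~$\sum_\tau|h_\tau(y)|$. For all other~$y$,
  the integrand is at most~$(k+1)\sum_\sigma\|f_\sigma\|_\infty$. This
  bound does not depend on~$E$, and the last estimate follows.
\end{proof}

\begin{prop}[uniform boundary condition for tame spaces]\label{prop:ubc}
  Let $Y$ be a connected tame space and let~$k\geq1$. There is a~$K>0$
  such that for all $c\in C_k(Y;\alpha)$ and~$\varepsilon>0$ there is
  a~$c'\in C_k(Y;\alpha)$ with
  \[ c'\sim c\qquad\text{and}\qquad
     |c'|_1\leq K\cdot|\partial c|_1+\varepsilon. \]
\end{prop}
\begin{proof}
  Let $\delta>0$ and write $c=\sum_i\chi_{B_i}\otimes c_i$ as in
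  Lemma~\ref{lem:cut}. In case~(A), the space~$\widehat Y$ is
  contractible. Applying the last part of Proposition~\ref{prop:real} to
  each~$c_i$ gives the claim with~$K=1$.

  We now assume~(N) and write $g$ also for~$\psi(g)\in A$. Take~$K$ from
  Lemma~\ref{lem:progression}. Fix~$i$, and let $L$ be the number that
  this lemma provides for~$c_i$. By a \emph{tower} we mean a disjoint
  union $\bigsqcup_{l=0}^{L-1}g^{-lb}B'$ with $b\geq1$ and~$\mu(B')>0$.

  Every Borel set~$B''$ of positive measure contains a tower. Indeed, by
  Furstenberg's multiple recurrence theorem~\cite{furstenberg} there is
  a~$b\geq1$ such that $\bigcap_{l=0}^{L-1}g^{lb}B''$ has positive
  measure. As $g$ has no periodic points, this intersection contains a
  set~$B'$ of positive measure whose translates $g^{-lb}B'$
  with~$0\leq l<L$ are disjoint. Consequently, a maximal family of
  disjoint towers in~$B_i$ is countable and covers~$B_i$ up to a null set.
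  Finitely many of these towers leave a remainder of arbitrarily small
  measure.

  For each tower~$Q$, Equation~\eqref{eq:tensor} shows that
  \[ \chi_Q\otimes c_i=\chi_{B'}\otimes\sum_{l=0}^{L-1}g^{lb}c_i. \]
  We have~$\mu(Q)=L\cdot\mu(B')$. So, by Lemma~\ref{lem:progression}, this
  chain differs by a boundary from a chain of norm at most
  $\mu(Q)\cdot(K|\partial c_i|_1+\frac34|c_i|_1)$. We sum over the chosen
  towers and over~$i$, and leave the remainders unchanged. This yields a
  chain~$c^{(1)}\sim c$ with
  \[ |c^{(1)}|_1\leq K\cdot|\partial c|_1+\frac34\cdot|c|_1+(K+1)\cdot\delta. \]
  Since $\partial c^{(1)}=\partial c$, we can iterate. After $r$~steps we
  have a chain~$c^{(r)}\sim c$ with
  \[ |c^{(r)}|_1\leq4K\cdot|\partial c|_1+\Bigl(\frac34\Bigr)^r\cdot|c|_1
     +4(K+1)\cdot\delta. \]
  Taking $\delta$ small and $r$ large proves the claim with the
  constant~$4K$.
\end{proof}

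\subsection{Proof of Theorem~\ref{thm:ergodic}}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
  Let $(U_i)_{i\in I}$ be a tame cover of multiplicity at most~$n$, with
  associated spaces~$Y_\sigma$, and order~$I$. We consider
  \[ T_{j,k}:=\bigoplus_{\dim\sigma=j}C_k(Y_\sigma;\alpha). \]
  The alternating sums of the structure maps define operators
  $d\colon T_{j,k}\to T_{j-1,k}$ of norm at most~$j+1$, with $dd=0$
  and~$d\partial=\partial d$. The maps to~$M$ define a chain map
  $\eta\colon T_{0,*}\to C_*(M;\alpha)$ of norm at most~$1$
  with~$\eta d=0$. By the bound on the multiplicity, $T_{j,*}=0$
  for~$j\geq n$.

  Let $z$ be an integral fundamental cycle each of whose simplices lies in
  some~$U_i$. The Mayer--Vietoris sequence
  \[ \dots\longrightarrow\bigoplus_{\dim\sigma=1}C_k(U_\sigma;\Z)
     \longrightarrow\bigoplus_{i\in I}C_k(U_i;\Z)
     \longrightarrow C_k(M;\Z) \]
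  is exact, and the image of the last map is spanned by the simplices
  that lie in some~$U_i$. We lift~$z$ step by step through this sequence
  and map the result to the spaces~$Y_\sigma$. This gives
  $c_j\in T_{j,n-j}$ for~$0\leq j\leq n$, with~$c_n=0$, such that
  \begin{equation}\label{eq:zigzag}
    \eta c_0\sim z
    \qquad\text{and}\qquad
    \partial c_j=dc_{j+1}\quad\text{for all~$j<n$}.
  \end{equation}
  There is a finite set of components of the~$Y_\sigma$ that contains the
  supports of these chains and is closed under the structure maps. We
  restrict~$T$ to these components. Let $K$ be a common constant in
  Proposition~\ref{prop:ubc} for all of them and for the
  degrees~$1,\dots,n$.

  If $\beta\in T_{j,n-j+1}$, we may replace $c_j$ by~$c_j-\partial\beta$
  and, if~$j>0$, also $c_{j-1}$ by~$c_{j-1}-d\beta$. This
  preserves~\eqref{eq:zigzag} and does not affect $c_{j+1},\dots,c_n$. Let
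  $\varepsilon>0$. We make such a replacement for $j=n-1,\dots,0$ in this
  order. Because~$n-j\geq1$, Proposition~\ref{prop:ubc} allows us to
  achieve
  \[ |c_j|_1\leq K\cdot|\partial c_j|_1+\varepsilon
     \leq K(n+1)\cdot|c_{j+1}|_1+\varepsilon \]
  at each step. In the end,
  \[ \ifsv M^\alpha\leq|\eta c_0|_1
     \leq\varepsilon\cdot\sum_{j=0}^{n-1}K^j(n+1)^j. \]
  As $K$ does not depend on~$\varepsilon$, we conclude
  that~$\ifsv M^\alpha=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and of its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\alpha$ be the essentially free $\Gamma$-space associated with a
  Farber chain~$(\Gamma_j)_{j\in\N}$. Viewed as a $\pi_1(M)$-space, it is
  the action associated with the
  chain~$(\varphi^{-1}(\Gamma_j))_{j\in\N}$. Theorem~\ref{thm:flps} and
  Theorem~\ref{thm:ergodic} give
  \[ \lim_{j\to\infty}\frac{\isv{M_j}}{[\Gamma:\Gamma_j]}=\ifsv M^\alpha=0. \]
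  Farber chains exist because $\Gamma$ is countable and residually finite.
  Hence $0\leq\sv M\leq\stisv M=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples} and Theorem~\ref{thm:collapse}]
  Let $\Gamma$ be the image of~$\pi_1(M)$ in its profinite completion.
  This group is residually finite. Example~\ref{exa:graph},
  Example~\ref{exa:aspherical}, Example~\ref{exa:bundle}, and
  Proposition~\ref{prop:collapse}, respectively, provide a tame cover of
  multiplicity at most~$n$. So Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cyclic}}

The implication from~(2) to~(3) rests on the well-known relation between
torsion in cyclic coverings and Mahler measure (see~\cite{raimbault} and
the references there). We include the short argument that we need.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
  If (3) holds, then the cover~$\{M\}$ is tame with respect to the
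  identity of~$\pi_1(M)$, and Theorem~\ref{thm:main} gives~(1). The
  chain~$(\langle t^{j!}\rangle)_j$ is cofinal among the finite index
  subgroups. Hence (1) implies~(2) by Theorem~\ref{thm:flps}.

  Suppose that (3) fails. Let $R:=\Z[t^{\pm1}]$. The
  modules~$H_i(\widetilde M;\Z)$ are finitely generated over~$R$, and only
  finitely many are non-zero. So one of them, $H:=H_i(\widetilde M;\Z)$,
  has an associated prime~$\mathfrak p$ that contains none of the
  elements~$t^m-1$ with~$m\geq1$. Maximal ideals of~$R$ have finite residue
  fields. Therefore $\mathfrak p=0$ or $\mathfrak p=(f)$, where $f$ is a
  prime number or a non-cyclotomic irreducible polynomial
  with~$f(0)\neq0$. The exact sequence of multiplication by~$t^k-1$
  on~$C_*(\widetilde M;\Z)$ shows that $H/(t^k-1)H$ embeds
  into~$H_i(M_k;\Z)$.

  If $\mathfrak p=0$, then $H\otimes\Q$ has a non-zero free summand
  over~$\Q[t^{\pm1}]$. Thus $H_i(M_k;\Z)$ has rank at least~$k$, and (2)
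  fails.

  Otherwise, $H$ contains a copy of~$R/(f)$; let $H'$ be the quotient. Let
  $H'_k$ be the kernel of~$t^k-1$ on~$H'$. The snake lemma gives an exact
  sequence
  \[ H'_k\longrightarrow R/(f,t^k-1)\longrightarrow H/(t^k-1)H. \]
  Since $R$ is Noetherian, all~$H'_k$ lie in a single~$H'_m$. This is a
  finitely generated abelian group, say with $q$~generators. The image of
  the first map is annihilated by $f$ and by~$t^m-1$, hence by the order~$e$
  of the finite ring~$R/(f,t^m-1)$. So this image has at most $e^q$
  elements, and
  \[ |\tors H_i(M_k;\Z)|\geq e^{-q}\cdot|R/(f,t^k-1)|
     =e^{-q}\cdot\prod_{\zeta^k=1}|f(\zeta)|. \]
  The $k$-th root of the last product converges to the Mahler measure
  of~$f$, which is greater than~$1$ by Kronecker's
  theorem~\cite[Chapter~1]{ew}. Again, (2) fails.
\end{proof}

\end{document}
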